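\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}{Question}

\title[Diameter 2 properties and finite representability]{Diameter 2
properties, convexity, and finite representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Banach space $X$ fails to be superreflexive exactly when
a strictly convex space with the diameter 2 property (D2P) is crudely
finitely representable in $X$. The space can be taken midpoint locally
uniformly rotund (MLUR) if $X$ is replaced by the quotients of
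$\ell_2(X)$ and the distortion may grow, as slowly as we please, with the
dimension. Hence there is a strictly convex space of type 2 with the
D2P, and an MLUR space with the D2P which has type $p$ for all $p<2$.
The property LD2P+ has a different threshold: we prove that every space
with the LD2P+ contains $\ell_1^n$'s uniformly.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a real Banach space with unit ball $B_X$ and unit sphere
$S_X$. Its norm is \emph{midpoint locally uniformly rotund} (MLUR) if
$x\in S_X$ and $\|x\pm y_n\|\to1$ force $\|y_n\|\to0$. It is
\emph{weakly locally uniformly rotund} (WLUR) if $x,y_n\in S_X$ and
$\|x+y_n\|\to2$ force $y_n\to x$ weakly. Each of these conditions
implies strict convexity. A \emph{slice} of $B_X$ is a non-empty
intersection of $B_X$ with an open half-space.

\begin{defn}
The space $X$ is said to have the
\begin{enumerate}
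\item[a)] \emph{LD2P} if all slices of $B_X$ are of diameter 2;
\item[b)] \emph{D2P} if all non-empty relatively weakly open subsets of
$B_X$ are of diameter 2;
\item[c)] \emph{SD2P} if all convex combinations of slices of $B_X$ are
of diameter 2;
\item[d)] \emph{LD2P+} if $\sup_{y\in S}\|x-y\|=2$ whenever $S$ is a
slice of $B_X$ and $x\in S\cap S_X$.
\end{enumerate}
\end{defn}

The LD2P+ goes back to Ivakhno and Kadets \cite{IK} and is also called
the diametral local diameter 2 property \cite{BLR}. Spaces with the
Daugavet property have all four properties (see \cite{KSSW,ALN,AHNTT}).

Abrahamsen, H\'ajek, Nygaard, Talponen and Troyanski \cite{AHNTT} asked
how much rotundity these properties leave room for, and they found an
MLUR norm on $C[0,1]$ with the D2P and the LD2P+. Since then, strictly
convex norms with the LD2P have been built on all separable spaces
containing $c_0$ \cite{AHLT}, and on $L_1[0,1]$ there are strictly convex
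norms with the D2P \cite{NPTV} and even with the Daugavet property
\cite{DKP}. All these spaces contain $c_0$ or $\ell_1$, so their finite
dimensional subspaces are as far from convex, in the sense of local
theory, as they can be. Our aim is to decide whether this is necessary.

A space $Y$ is \emph{crudely finitely representable} in $X$ if, for some
$C$, each finite dimensional subspace of $Y$ is $C$-isomorphic to a
subspace of $X$. If every $C>1$ will do, $Y$ is \emph{finitely
representable} in $X$. The space $X$ is \emph{superreflexive} if only
reflexive spaces are finitely representable in it, and \emph{B-convex} if
$\ell_1$ is not finitely representable in it. Both properties pass to
spaces crudely finitely representable in $X$, and B-convexity is
equivalent to having type $p$ for some $p>1$ (see \cite{M,P}). Our main
result is the following.

\begin{thm}\label{thm:main}
Let $X$ be a Banach space.
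\begin{enumerate}
\item[a)] $X$ fails to be superreflexive if and only if some strictly
convex space with the D2P is crudely finitely representable in $X$.
\item[b)] Suppose that $X$ is not superreflexive and that
$1\le\omega(n)\to\infty$. Then there are a constant $C$ and an MLUR and
WLUR space $Y$ with the D2P such that every $n$-dimensional subspace of
$Y$ is $C\omega(n)$-isomorphic to a subspace of a quotient of
$\ell_2(X)$.
\item[c)] $X$ fails to be B-convex if and only if some space with the
LD2P+ is crudely finitely representable in $X$.
\end{enumerate}
\end{thm}

Thus, up to isomorphism, the only local obstruction to a strictly convex
space with the D2P is superreflexivity, while the LD2P+ lies on the same
side as the Daugavet property. Of the three properties of the norm in
\cite{AHNTT}, the first two can occur together in a space of type $p$ for
all $p<2$, and the third never occurs in a space of non-trivial type.

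Section~\ref{sec:mlur} contains the renorming theorem on which a) and b)
rest. It also shows that a space with separable dual has a WLUR norm with
the D2P exactly when it fails the convex point of continuity property.

In Section~\ref{sec:local} we prove a) and b) and deduce the examples of
non-trivial type. These examples are strongly regular. L\'opez-P\'erez and
Rueda Zoca \cite{LR} recently constructed, for each $\eps>0$, a strongly
regular space in whose unit ball all non-empty relatively weakly open
sets have diameter at least $2-\eps$.

Section~\ref{sec:plus} is about the LD2P+. Question~4 of \cite{AHNTT}
asks whether this property forces a copy of $\ell_1$. We prove the finite
dimensional version of that statement, in a form which only needs the
projections onto hyperplanes to have norm close to 2.

Some open questions are collected in Section~\ref{sec:questions}.

Unexplained facts about type and cotype can be found in \cite{M}. All
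operators are linear and bounded.

\section{MLUR renormings with the D2P}\label{sec:mlur}

\begin{defn}
A bounded convex symmetric set $W\subset X$ is a \emph{jump set} if there
are $\delta>0$ and a countable dense set $D\subset W$ such that for each
$w\in D$ there is a weakly null sequence $(u^w_n)_n$ with
\[
 w+u_n^w\in W\quad\text{and}\quad\|u_n^w\|\ge\delta\qquad(n\in\N).
\]
An operator $T:X\to c_0$ \emph{controls} $W$ if $\|w_n\|\to0$ whenever
$w_n\in W$ and $\|Tw_n\|_\infty\to0$.
\end{defn}

For instance, $B_{c_0}$ is a jump set controlled by the identity.

Until Theorem~\ref{thm:renorm} we fix a separable space $X$, a jump set
$W\subset B_X$, and an injective operator $T:X\to c_0$ with $\|T\|\le1$.
We write $Ty=(f_m(y))_m$. We also fix a dense sequence $(e_j)$ in $X$
with $e_1=0$, and a sequence of pairs $(x_i,w_i)$ in
$\{e_j:j\in\N\}\times D$ in which every pair occurs infinitely often and
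\[
 (x_{2k-1},w_{2k-1})=(x_{2k},w_{2k})\qquad(k\in\N).
\]

\begin{lem}\label{lem:select}
There are integers $n_1<n_2<\cdots$ and $0=m_0<m_1<\cdots$ and functionals
$h_i\in X^*$ such that, with $u_i=u^{w_i}_{n_i}$,
\begin{enumerate}
\item[a)] $\|h_i\|\le3/\delta$, $h_i(u_i)=1$, and $h_i$ vanishes at
$e_1,\dots,e_i,u_1,\dots,u_{i-1}$;
\item[b)] $|h_l(u_i)|\le2^{-i}$ for $l<i$;
\item[c)] $|f_m(u_i)|\le2^{-i}$ unless $m_{i-1}<m\le m_i$.
\end{enumerate}
In particular, $(h_i)$ is weak$^*$ null.
\end{lem}

\begin{proof}
If $E\subset X$ is finite dimensional and $w\in D$, then
$\liminf_n\dist(u^w_n,E)\ge\delta/2$. Indeed, call the lower limit $d$.
By compactness, $\|u_n^w-e\|\to d$ along a subsequence for some $e\in E$.
Weak lower semicontinuity gives $\|e\|\le d$, whence $\delta\le2d$.

At step $i$ take $n_i$ so large that b) holds, that
$|f_m(u_i)|\le2^{-i}$ for $m\le m_{i-1}$, and that $u_i$ is at distance at
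least $\delta/3$ from the span of the vectors listed in a). The
Hahn--Banach theorem gives $h_i$, and $m_i$ exists because $Tu_i\in c_0$.
\end{proof}

The new unit ball will be a level set of a sum of four even convex
functions. The first keeps the ball close to $W$. With
$c_j=2^{-j}(1+\|e_j\|)^{-2}$ put
\[
 H(y)=\sum_{j=1}^\infty c_j\big(\dist(y-e_j,W)^2+\dist(y+e_j,W)^2\big),
 \qquad G(y)=\inf_{w\in W}H(y-w).
\]
Both functions are even, convex, and bounded on bounded sets. The term
$j=1$ shows that $G(y)\ge\dist(y,2W)^2$. Therefore
\[
 R=\sup\{\|y\|:G(y)\le G(0)+1\}<\infty .
\]
The second function is
\[
 Q(y)=\sum_{m=1}^\infty2^{-m}f_m(y)^2 .
\]

The third function is built from one-sided suprema. It is meant to
tolerate the step from $x_i$ to $x_i+u_i$, but not a step which is large
in both directions. Let $\mathcal F$ be the countable set of integer
multiples of the functionals $f_m$. For $f\in\mathcal F$ let
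$\sigma_i^f=1$ if $f(x_i)\ge0$ and $\sigma^f_i=-1$ otherwise. Choose signs
$\eps^f_m$ so that
\[
 \eps_m^f\,f_m(\sigma_i^fu_i)\le0\quad\text{when } m_{i-1}<m\le m_i .
\]
For $k\in\N$ put
\[
 \theta_{f,k}(y)=\sup_{m>k}\eps_m^ff_m(y),\qquad
 \tau_k(y)=\sup_{m>k}|f_m(y)|.
\]
The function $\theta_{f,k}$ is sublinear and non-negative. By
Lemma~\ref{lem:select}~c),
\begin{equation}\label{eq:theta}
 \theta_{f,k}(\sigma_i^fu_i)\le2^{-i},\qquad
 \max\{\theta_{f,k}(y),\theta_{f,k}(-y)\}=\tau_k(y)\le\|y\|.
\end{equation}
Define
\[
 \psi_{f,k}(y)=\max\big\{R+2,\ f(y)+\theta_{f,k}(y),\
 f(-y)+\theta_{f,k}(-y)\big\}
\]
and $\Psi=\sum_{f,k}c_{f,k}\psi_{f,k}$, where $c_{f,k}>0$ and
$\sum_{f,k}c_{f,k}(1+\|f\|)<\infty$. The series converges uniformly on
bounded sets.

The fourth function is responsible for the diameter being exactly 2. Put
\[
 g_k=h_{2k-1}-h_{2k},\qquad \Lambda(y)=\sum_{k=1}^\infty g_k(y)^{2k}.
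\]
As $(g_k)$ is bounded and weak$^*$ null, this series converges uniformly
near each point. So $\Lambda$ is finite and continuous.

The function $\Lambda$ is modelled on the Nakano norm of $c_0$, used for
diameter 2 properties in \cite{AHNTT,AHLT}. One-sided conditions were used
to produce MLUR norms without denting points in \cite{AHNTT,AHNT}, and
sums of squared distances are a classical device in renorming theory.

Finally, let
\[
 \rho=(G-G(0))+Q+(\Psi-\Psi(0))+\Lambda,\qquad B=\{y:\rho(y)\le1\}.
\]
Each of the four summands is continuous, even, convex, and zero at the
origin, hence non-negative. Thus $B\subset RB_X$, and $B$ is the unit ball
of an equivalent norm $|\cdot|$ on $X$. Moreover, $|y|=1$ if and only if
$\rho(y)=1$.

\begin{prop}\label{prop:d2p}
The norm $|\cdot|$ has the D2P.
\end{prop}

\begin{proof}
A non-empty relatively weakly open set $U\subset B$ contains a point
$x=e_j$ with $\rho(x)<1$. Choose $w\in D$ with
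\[
 H(x-w)<G(x)+1-\rho(x),
\]
and let $I=\{i:(x_i,w_i)=(x,w)\}$. All limits below are taken along $I$.
Note that $u_i\to0$ weakly and $\|u_i\|\le2$. Fix $0<t<1$. We estimate the
four functions at $x+tu_i$.

Since $w+tu_i\in W$, we have $G(x+tu_i)\le H(x-w)$. Also
$Q(x+tu_i)\to Q(x)$.

Fix $f$ and $k$, and write $\theta=\theta_{f,k}$. The sign
$\sigma=\sigma_i^f$ is the same for all $i\in I$, and $\sigma f(x)\ge0$.
From \eqref{eq:theta} we get
\begin{align*}
 f(\sigma(x+tu_i))+\theta(\sigma(x+tu_i))
   &\le\psi_{f,k}(x)+|f(u_i)|+2^{-i},\\
 f(-\sigma(x+tu_i))+\theta(-\sigma(x+tu_i))&\le|f(u_i)|+R+2 .
\end{align*}
Hence $\limsup\psi_{f,k}(x+tu_i)\le\psi_{f,k}(x)$, and consequently
$\limsup\Psi(x+tu_i)\le\Psi(x)$.

Now let $i\in\{2k-1,2k\}$ with $k>j$. By Lemma~\ref{lem:select},
$g_l(x)=0$ for $l\ge j$ and $g_l(u_i)=0$ for $l>k$. Further,
$|g_l(u_i)|\le2^{1-i}$ for $l<k$ and $|g_k(u_i)|\le1+2^{-i}$. Therefore
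\[
 \Lambda(x+tu_i)\le\sum_{l<j}g_l(x+tu_i)^{2l}+k2^{1-i}
 +\big(t(1+2^{-i})\big)^{2k}\longrightarrow\Lambda(x).
\]

Altogether, $\limsup\rho(x+tu_i)\le\rho(x)+H(x-w)-G(x)<1$. It follows that
$x+tu_{2k-1}$ and $x+tu_{2k}$ lie in $U$ for all large $k$ with $2k\in I$.
Since $|g_k|\le1$ on $B$, their distance is at least
\[
 t\,g_k(u_{2k-1}-u_{2k})=t\big(2-h_{2k-1}(u_{2k})\big)\ge t(2-4^{-k}).
\]
Let $k\to\infty$ and then $t\to1$.
\end{proof}

For a convex function $\varphi$ we write
$\Delta_\varphi(x,y)=\varphi(x+y)+\varphi(x-y)-2\varphi(x)$. This quantity
is non-negative and additive in $\varphi$.

\begin{prop}\label{prop:rotund}
Let $|x|=1$.
\begin{enumerate}
\item[a)] If $|x\pm y_n|\to1$, then $\|Ty_n\|_\infty\to0$ and
$\dist(y_n,2W)\to0$.
\item[b)] If $|y_n|=1$ and $|x+y_n|\to2$, then $f_m(y_n)\to f_m(x)$ for
every $m$.
\end{enumerate}
\end{prop}

\begin{proof}
a) Let $r_n=\max_\pm|x\pm y_n|$, so that $r_n\to1$. Then
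\[
 \Delta_\rho(x/r_n,y_n/r_n)\le2-2\rho(x/r_n)\to0 .
\]
The functions $G$, $Q$ and $\psi_{f,k}$ are Lipschitz on bounded sets, and
each enters $\rho$ with a positive coefficient. Hence
$\Delta_\varphi(x,y_n)\to0$ when $\varphi$ is any one of them.

Since $\Delta_Q(x,y_n)=2Q(y_n)$, we get $f_m(y_n)\to0$ for every $m$.

As $T$ is injective, there is $f\in\mathcal F$ with $f(x)\ge R+2$. Fix $k$
and write $\theta=\theta_{f,k}$. Then $\psi_{f,k}(x)=f(x)+\theta(x)$,
while $\psi_{f,k}\ge f+\theta$ everywhere. Thus
\[
 \theta(x+y_n)+\theta(x-y_n)\le2\theta(x)+o(1).
\]
Since $\theta\ge0$ and $\theta(\pm y_n)\le\theta(x\pm y_n)+\theta(-x)$, we
obtain from \eqref{eq:theta} that
$\limsup_n\tau_k(y_n)\le3\tau_k(x)$. The right side tends to 0 as
$k\to\infty$. So $\|Ty_n\|_\infty\to0$.

Next choose $v_n^\pm\in W$ such that $b_n^\pm=x\pm y_n-v_n^\pm$ satisfy
$H(b_n^\pm)\le G(x\pm y_n)+1/n$. The midpoint $b_n=(b_n^++b_n^-)/2$ lies
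in $x-W$, so $H(b_n)\ge G(x)$. Therefore
\[
 H(b_n^+)+H(b_n^-)-2H(b_n)\to0 .
\]
The same then holds for each summand $d_j^2$ of $H$, where
$d_j(y)=\dist(y-e_j,W)$. As $d_j(b_n)\le\|x-e_j\|$, this gives
$\limsup_nd_j(b_n^+)\le\sqrt2\,\|x-e_j\|$. Finally,
$y_n=(b_n^+-e_j)+v_n^+-(x-e_j)$, whence
\[
 \limsup_n\dist(y_n,2W)\le3\|x-e_j\|\qquad(j\in\N).
\]
The conclusion follows because $(e_j)$ is dense.

b) Put $z_n=(x+y_n)/2$. From
$\frac54z_n=\frac58y_n+\frac38\cdot\frac53x$ we see that
$\rho(\frac54z_n)\le M:=1+\rho(\frac53x)$. For large $n$,
\[
 z_n/|z_n|=(1-s_n)z_n+s_n\cdot\tfrac54z_n,\qquad 0\le s_n\to0,
\]
so $1\le\rho(z_n)+s_nM$. Hence
\[
 2Q\Big(\frac{x-y_n}2\Big)\le\Delta_\rho\Big(z_n,\frac{x-y_n}2\Big)
 =2-2\rho(z_n)\to0 .\qedhere
\]
\end{proof}

The two propositions combine into our renorming theorem.

\begin{thm}\label{thm:renorm}
A separable Banach space $X$ which contains a jump set $W$ has an
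equivalent strictly convex norm with the D2P. This norm can be chosen MLUR
if some operator $X\to c_0$ controls $W$, WLUR if $X^*$ is separable, and
both if both conditions hold.
\end{thm}

\begin{proof}
Start from an operator which controls $W$, or from the zero operator if
there is none. Interlace its coordinates with a norm null sequence of
functionals which separates the points of $X$ and, if $X^*$ is separable,
has dense linear span. This gives an injective $T$, and control of $W$ is
not lost. After rescaling we may assume that $W\subset B_X$ and
$\|T\|\le1$.

The norm $|\cdot|$ has the D2P by Proposition~\ref{prop:d2p}. By
Proposition~\ref{prop:rotund}~b) it is strictly convex, and it is WLUR if
$X^*$ is separable. Suppose that $T$ controls $W$, and that $|x|=1$ and
$|x\pm y_n|\to1$. By Proposition~\ref{prop:rotund}~a) there are $v_n\in W$
with $\|y_n-2v_n\|\to0$ and $\|Tv_n\|_\infty\to0$. Thus $v_n\to0$, and so
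$y_n\to0$.
\end{proof}

By Sobczyk's theorem, the MLUR part applies to every separable space
containing $c_0$. On $c_0$ itself we get a norm with the D2P which is both
MLUR and WLUR, as asked for in Questions~1 and~2 of \cite{AHNTT}.

Recall that $X$ has the \emph{convex point of continuity property} (CPCP)
if every non-empty bounded convex set in $X$ has non-empty relatively
weakly open subsets of arbitrarily small diameter.

\begin{cor}
A space with separable dual has an equivalent WLUR norm with the D2P if
and only if it fails the CPCP. A separable space not containing $\ell_1$
has an equivalent strictly convex norm with the D2P if and only if it
fails the CPCP.
\end{cor}

\begin{proof}
The D2P clearly excludes the CPCP. If the CPCP fails, there are $\delta>0$
and a bounded convex set $A$ such that each $a\in A$ is in the weak closure
of $\{y\in A:\|y-a\|\ge\delta\}$. In a separable space without $\ell_1$,
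every point in the weak closure of a bounded set is the weak limit of a
sequence from that set \cite{BFT}. Hence $A-A$ is a jump set.
\end{proof}

\section{The D2P and superreflexivity}\label{sec:local}

We will use the following theorem of Brunel and Sucheston
\cite{BS1,BS2}; for this formulation see
\cite[Lemma~2.2 and Theorem~2.3]{OR}.

\begin{thm}[Brunel and Sucheston]\label{thm:esa}
If $X$ is not superreflexive, there is a norm on the finite strings
$(a_1,\dots,a_k)$ of reals, defining a space $E$ finitely representable in
$X$, such that
\begin{enumerate}
\item[a)] inserting zeros does not change the norm;
\item[b)] replacing two neighbouring entries by their sum does not increase
the norm, and does not change it if the two entries have the same sign.
\end{enumerate}
\end{thm}

The idea of perturbing many consecutive blocks of such a string according
to Rademacher signs is due to Ostrovskii and Randrianantoanina \cite{OR},
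who used it to embed diamond graphs. Here it produces jump sets.

\begin{prop}\label{prop:jump}
If $X$ is not superreflexive, then some separable space $Z$ containing a
jump set is finitely representable in $X$.
\end{prop}

\begin{proof}
If $c_0$ is finitely representable in $X$, take $Z=c_0$. Otherwise, by the
Maurey--Pisier theorem, the space $E$ of Theorem~\ref{thm:esa} has some
cotype $q<\infty$, with constant $C_q$ say.

Let $d_j\in E$ have the entries $1,-1$ in the places $2j-1,2j$ and zeros
elsewhere. Put $\lambda(N)=\|d_1+\dots+d_N\|$. By a) and b), the norm of
$\sum a_jd_j$ is invariant under spreading and does not increase when
terms are deleted. Hence
$\|\sum t_ja_jd_j\|\le2\|\sum a_jd_j\|$ if $|t_j|\le1$, and in particular
\begin{equation}\label{eq:lower}
 \Big\|\sum_{j=1}^N\pm d_j\Big\|\ge\lambda(N)/2
\end{equation}
for all choices of signs. The cotype inequality, applied to $M$ disjoint
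sums of $L$ of the vectors $d_j$, gives
$M^{1/q}\lambda(L)\le2C_q\lambda(N)$ whenever $ML\le N$. So if
$|a_j|\le1$ for all $j$, and $|a_j|>\eps$ for at most $N/M$ indices, then
\begin{equation}\label{eq:upper}
 \Big\|\sum_{j=1}^Na_jd_j\Big\|\le(2\eps+4C_qM^{-1/q})\lambda(N).
\end{equation}

Let $S$ be the space of step functions on $[0,\infty)$ with bounded
support. Given $\varphi\in S$, cover its support by consecutive intervals
$I_1,\dots,I_k$ on which it is constant, and let $\|\varphi\|$ be the norm
of the string $(\int_{I_1}\varphi,\dots,\int_{I_k}\varphi)$. By a) and b)
this does not depend on the intervals. Every finite dimensional subspace
of $S$ embeds isometrically in $E$.

Let $\mathcal P$ be the set of probability densities on $[0,1)$ which are
step functions with rational values and rational break points. For
$p\in\mathcal P$ choose a rational $c$ with $\int_0^cp=1/2$ and put
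$v(p)=p\cdot(1_{[0,c)}-1_{[c,1)})$. Then $p\pm v(p)\in\mathcal P$.

Let $A$ be the countable set of all maps $F:[0,1)\to S$ which are constant
on the dyadic intervals of some generation and have the form
\[
 F(t)=p_t-1_{[1,2)},\qquad p_t\in\mathcal P .
\]
For $F$ in the linear span of $A$, and $N$ a power of 2, let
\[
 J_NF=\sum_{j=0}^{N-1}F(j/N)(\,\cdot-2j)\in S .
\]
If $F\in A$, then merging entries of equal sign shows that
$\|J_NF\|=\lambda(N)$. So, with a free ultrafilter $\mathcal U$ on the
powers of 2,
\[
 \|F\|=\lim_{\mathcal U}\|J_NF\|/\lambda(N)
\]
is a finite seminorm on the span of $A$. Let $Z$ be the completion of the
associated normed space. It is separable and embeds isometrically in an
ultrapower of $S$. Hence it is finitely representable in $X$.

Fix $F\in A$ as above and let $(r_n)$ be the Rademacher functions. Put
$U_n(t)=r_n(t)v(p_t)$. Then $F+U_n\in A$. If $a=\sum\alpha_nr_n$ is a
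finite sum, merging entries of equal sign gives
\[
 \Big\|\sum\alpha_nU_n\Big\|=\lim_{\mathcal U}\frac1{2\lambda(N)}
 \Big\|\sum_{j=0}^{N-1}a(j/N)\,d_{j+1}\Big\| .
\]
By \eqref{eq:lower}, $\|U_n\|\ge1/4$. If $a$ is the average of $k$ distinct
Rademacher functions, then $|a|\le1$, and the set $\{|a|>\eps\}$ has
measure at most $1/(k\eps^2)$. By \eqref{eq:upper}, the averages of every
subsequence of $(U_n)$ tend to 0 in norm. Thus $(U_n)$ is weakly null.

The set $A$ is closed under convex combinations with rational
coefficients. It follows that $W=\conv A-\conv A$ is a jump set, with
$D=A-A$ and $\delta=1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~a)]
If $X$ is not superreflexive, apply Theorem~\ref{thm:renorm} to the space
$Z$ of Proposition~\ref{prop:jump}. Conversely, the unit ball of a
reflexive space has slices of arbitrarily small diameter. So not even a
space with the LD2P can be crudely finitely representable in a
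superreflexive space.
\end{proof}

For the MLUR part we need a jump set which is controlled by an operator
into $c_0$. We obtain one by weakening the norm of $Z$ very slightly. The
tool is the $K$-functional of real interpolation, used in the manner of
\cite{DFJP}. If $T:Z\to c_0$ is injective, $\|T\|\le1$, and $s\ge1$, put
\[
 K(s,z)=\inf\big\{(\|z-b\|^2+s^2\|Tb\|_\infty^2)^{1/2}:b\in Z\big\}.
\]
This is a norm on $Z$, it is non-decreasing in $s$, and
\begin{equation}\label{eq:K}
 \|Tz\|_\infty/\sqrt2\le K(s,z)\le\min\{\|z\|,\,s\|Tz\|_\infty\}.
\end{equation}
The next lemma says that, on a subspace of given dimension, $c_0$ can be
traded for a Hilbert space at the price of increasing $s$.

\begin{lem}\label{lem:trade}
Let $E\subset Z$ have dimension $n$, and let $s\ge1$. There is a norm
$\nu$ on $Z$ such that $(Z,\nu)$ is a quotient of $Z\oplus_2\ell_2$ and
\[
 K(s,z)\le\nu(z)\le4K(5^ns,z)\qquad(z\in E).
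\]
\end{lem}

\begin{proof}
Take a $1/2$-net $(z_l)$ with at most $5^n$ points in the unit sphere of
$(E,K(5^ns,\cdot))$. Choose $b_l\in Z$ with
$\|z_l-b_l\|^2+(5^ns)^2\|Tb_l\|_\infty^2\le4$, and let $F$ be their span.
By John's theorem there is a Euclidean norm $h$ on $F$ with
\[
 s\|Tb\|_\infty\le h(b)\le5^ns\|Tb\|_\infty\qquad(b\in F).
\]
Put $\nu(z)=\inf_{b\in F}(\|z-b\|^2+h(b)^2)^{1/2}$. Then $(Z,\nu)$ is a
quotient of $Z\oplus_2(F,h)$, and $\nu\ge K(s,\cdot)$. Also
$\nu(z_l)\le2$ for all $l$. So the maximum $M$ of $\nu$ on the above
sphere satisfies $M\le2+M/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~b)]
Take $Z$ and its jump set $W$ from Proposition~\ref{prop:jump}. Interlace
the functionals $h_i$ of Lemma~\ref{lem:select} with a norm null sequence
which separates points, and normalize. We get an injective operator
$T:Z\to c_0$ with $\|T\|\le1$ and a number $\delta'>0$ such that, after
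passing to subsequences,
\begin{equation}\label{eq:seen}
 \|Tu^w_n\|_\infty\ge\delta'\qquad(w\in D,\ n\in\N).
\end{equation}

Choose numbers $s_m\ge1$ with $s_{m+1}\ge s_m^2$ and such that
$s_m\ge5^n$ for each of the finitely many $n$ with $\omega(n)<2^m$. Let $Y$
be the completion of $Z$ under the norm
\[
 \|z\|_Y=\Big(\sum_{m=1}^\infty4^{-m}K(s_m,z)^2\Big)^{1/2}.
\]
By \eqref{eq:K}, $Y$ embeds in an $\ell_2$-sum of spaces each of which is
isomorphic to a subspace of $c_0$. So $Y^*$ is separable.

Again by \eqref{eq:K}, the inclusion $Z\to Y$ is continuous and $T$ extends
to an operator on $Y$. In view of \eqref{eq:seen}, $W$ is a jump set in
$Y$. If $w_n\in W$ and $\|Tw_n\|_\infty\to0$, then \eqref{eq:K} and
dominated convergence give $\|w_n\|_Y\to0$. Thus $T$ controls $W$ in $Y$.
By Theorem~\ref{thm:renorm}, $Y$ has an equivalent norm with the D2P which
is MLUR and WLUR.

It remains to examine an $n$-dimensional subspace $E$ of
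$(Y,\|\cdot\|_Y)$. By a small perturbation we may assume that
$E\subset Z$. Let $k\ge1$ be the least integer with $\omega(n)<2^k$. Then
$2^k\le2\omega(n)$ and
\[
 5^ns_m\le s_ks_m\le s_{\max\{k,m\}+1}\le s_{m+k}\qquad(m\in\N).
\]
Let $\nu_m$ be given by Lemma~\ref{lem:trade} for $s=s_m$. For $z\in E$,
\[
 \|z\|_Y^2\le\sum_{m=1}^\infty4^{-m}\nu_m(z)^2
 \le16\sum_{m=1}^\infty4^{-m}K(s_{m+k},z)^2\le16\cdot4^k\|z\|_Y^2 .
\]
So $E$ is $8\omega(n)$-isomorphic to a subspace of a quotient of
$\ell_2(Z\oplus_2\ell_2)$. Lifting a fine net of the sphere, we see that
$E$ is $9\omega(n)$-isomorphic to a quotient of a finite dimensional
subspace of $\ell_2(Z\oplus_2\ell_2)$. The latter space is finitely
representable in $\ell_2(X)$, and a quotient of a subspace is a subspace
of a quotient.
\end{proof}

James \cite{J} constructed a non-reflexive space of type 2. Pisier and Xu
\cite{PX} showed that for every $q>2$ there is a non-reflexive space of
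type 2 and cotype $q$ (see also \cite[Chapter~12]{P}). This leads to spaces
with the D2P which are close to Hilbert space in the sense of type and
cotype.

\begin{cor}\label{cor:type}
Let $q>2$.
\begin{enumerate}
\item[a)] There is a strictly convex space with the D2P which has type 2
and cotype $q$.
\item[b)] There is an MLUR and WLUR space with the D2P which has cotype
$q$ and type $p$ for every $p<2$.
\end{enumerate}
\end{cor}

\begin{proof}
Fix $2<r<q$ and a non-reflexive space $X$ of type 2 and cotype $r$. Part a)
is immediate from Theorem~\ref{thm:main}~a).

The space $\ell_2(X)$ has type 2 and cotype $r$. By Pisier's $K$-convexity
theorem its dual has type $r/(r-1)$. Hence all its quotients have type 2
and cotype $r$, with uniform constants. Apply Theorem~\ref{thm:main}~b)
with $\omega(n)=1+\log n$. The $n$-dimensional subspaces of $Y$ then have
type 2 and cotype $r$ constants $O(1+\log n)$. For $p<2$ and for $p>r$, one
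of these constants of $\ell_p^n$ grows like a power of $n$, so $\ell_p$ is
not finitely representable in $Y$. The Maurey--Pisier theorem now gives b).
\end{proof}

The duals of these spaces do not contain $\ell_1$, so the spaces are
strongly regular \cite[Chapter~VI]{GGMS}. A set of diameter 2 has radius at
least 1, and therefore they also answer Question~3 of \cite{LR}.

\section{The LD2P+ and B-convexity}\label{sec:plus}

For a non-zero Banach space $X$ put
\[
 \beta(X)=\inf\{\|I-P\|:P\text{ is a rank 1 projection on }X\}.
\]
This is the infimum of the norms of all projections of $X$ onto
hyperplanes. The following fact is from \cite{IK}. We include the short
proof.

\begin{lem}[Ivakhno and Kadets]\label{lem:IK}
If $X$ has the LD2P+, then $\beta(X)\ge2$.
\end{lem}

\begin{proof}
Write $Py=af(y)x$ with $x\in S_X$, $f\in S_{X^*}$, $a\ge1$ and $f(x)=1/a$.
For $0<\eps<1/a$ there is $y\in B_X$ with $f(y)>1/a-\eps$ and
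$\|x-y\|>2-\eps$. If $g\in S_{X^*}$ norms $x-y$, then
$g(Py-y)>(1-a\eps)(1-\eps)+1-\eps$.
\end{proof}

The next lemma produces a new vector and a new functional. The vector
imitates $x$ on $\varphi$ and the functional imitates $f$ on $z$, but
their value on each other has the opposite sign. As in the proof of
\cite[Lemma~2.1]{IK}, the trick is to perturb before using the hypothesis.

\begin{lem}\label{lem:twin}
Let $0<\eta\le1/25$ and $\beta(X)>2-\eta$. Suppose that $x,z\in B_X$ and
$f,\varphi\in B_{X^*}$ satisfy
\[
 \min\{f(x),\,f(z),\,\varphi(x)\}\ge1-\eta .
\]
Then there are $y\in B_X$ and $g\in B_{X^*}$ with
\[
 \min\{\varphi(y),\,g(z),\,-g(y)\}\ge1-5\sqrt\eta .
\]
\end{lem}

\begin{proof}
Put $t=\sqrt\eta$, $x'=(1-t)x+tz$ and $f'=(1-t)f+t\varphi$. Then
\[
 a:=f'(x')\ge(1-t^2)(1-\eta)-t^2\ge1-3\eta .
\]
The hypothesis, applied to the projection $a^{-1}f'\otimes x'$, gives
$y\in B_X$ and $g\in B_{X^*}$ with
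\[
 a^{-1}f'(y)g(x')-g(y)>2-\eta .
\]
Since $a^{-1}\le1+4\eta$, we get $-g(y)>1-5\eta$. We also get
$f'(y)g(x')>a(1-\eta)\ge1-4\eta$. Replacing $(y,g)$ by $(-y,-g)$ if
necessary, we may assume that both $f'(y)$ and $g(x')$ exceed $1-4\eta$.
Now $f'(y)\le1-t+t\varphi(y)$, so $\varphi(y)>1-4t$. In the same way
$g(z)>1-4t$.
\end{proof}

Let us say that a matrix $(a_{ij})$ with entries $\pm1$ is
\emph{$\eta$-realized} in $X$ if there are $f_i\in B_{X^*}$ and
$x_j\in B_X$ with $a_{ij}f_i(x_j)\ge1-\eta$ for all $i$ and $j$.

\begin{lem}\label{lem:flip}
Let $0<\eta\le1/25$ and $\beta(X)>2-\eta$. If an $m\times n$ matrix with
$m\ge n$ is $\eta$-realized in $X$, then every matrix obtained from it by
changing the sign of one entry is $5m\sqrt\eta$-realized in $X$.
\end{lem}

\begin{proof}
We may permute rows and columns and multiply them by $-1$. So assume that
the entry is $a_{11}$, and that the first row and the first column consist
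of ones. Apply Lemma~\ref{lem:twin} with
\[
 x=x_1,\qquad f=f_1,\qquad z=\frac1n\sum_{j=1}^nx_j,\qquad
 \varphi=\frac1m\sum_{i=1}^mf_i .
\]
No term of the averages $\varphi(y)$ and $g(z)$ exceeds 1. Hence all the
numbers $f_i(y)$ and $g(x_j)$ are at least $1-5m\sqrt\eta$. Replace $x_1$
by $y$ and $f_1$ by $g$, and keep the other vectors and functionals.
\end{proof}

\begin{thm}\label{thm:l1n}
For every $n\in\N$ and $\eps>0$ there is $\eta>0$ with the following
property. If $\beta(X)>2-\eta$, then there are $x_1,\dots,x_n\in B_X$ such
that
\[
 \Big\|\sum_{j=1}^nt_jx_j\Big\|\ge(1-\eps)\sum_{j=1}^n|t_j|
\]
for all scalars $t_j$. In particular, $\ell_1$ is finitely representable
in every space with the LD2P+.
\end{thm}

\begin{proof}
Put $m=2^n$, $\eta_0=\eta$ and $\eta_{r+1}=5m\sqrt{\eta_r}$. Choose $\eta$
so small that $\eta_r\le\min\{\eps,1/25\}$ for all $r\le mn$. In this range
the numbers $\eta_r$ increase, so $\beta(X)>2-\eta_r$.

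The $m\times n$ matrix of ones is $\eta_0$-realized, by repeating a unit
vector and a functional which norms it. At most $mn$ applications of
Lemma~\ref{lem:flip} show that the matrix whose rows are all the $2^n$
choices of signs is $\eps$-realized. Given $(t_j)$, evaluate
$\sum t_jx_j$ at the functional belonging to the row of signs of $(t_j)$.
The last assertion follows from Lemma~\ref{lem:IK}.
\end{proof}

Equivalently, every B-convex space has a projection onto a hyperplane of
norm at most $2-\eta$, where $\eta>0$ depends only on the B-convexity
constants. We can now prove Theorem~\ref{thm:main}~c), and place the SD2P
and the Daugavet property in the same picture.

\begin{cor}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[a)] $X$ is not B-convex.
\item[b)] A space with the Daugavet property is finitely representable in
$X$.
\item[c)] A space with the LD2P+ is crudely finitely representable in $X$.
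\item[d)] A space with the SD2P is crudely finitely representable in $X$.
\end{enumerate}
\end{cor}

\begin{proof}
a) $\Rightarrow$ b). The space $L_1[0,1]$ has the Daugavet property and is
finitely representable in $\ell_1$.

b) $\Rightarrow$ c) and b) $\Rightarrow$ d). The Daugavet property implies
the LD2P+ and the SD2P.

c) $\Rightarrow$ a). This follows from Theorem~\ref{thm:l1n}.

d) $\Rightarrow$ a). This is known. The dual of a space with the SD2P is
octahedral \cite{HLP}, hence not B-convex, and B-convexity is a self-dual
property.
\end{proof}

\section{Questions}\label{sec:questions}

Part b) of Theorem~\ref{thm:main} is weaker than the exact analogue of part
a), since it involves quotients and an unbounded distortion. We have not
been able to remove either.

\begin{quest}
Is an MLUR space with the D2P crudely finitely representable in every
non-superreflexive space? In particular, is there such a space of type 2?
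\end{quest}

The norm in Section~\ref{sec:mlur} need not be close to the original one,
which leaves the following open.

\begin{quest}
Can the word ``crudely'' be dropped from Theorem~\ref{thm:main}~a)?
\end{quest}

Finally, control by an operator into $c_0$ is only a sufficient condition
in Theorem~\ref{thm:renorm}.

\begin{quest}
Which separable spaces failing the CPCP have an equivalent MLUR norm with
the D2P?
\end{quest}

\end{document}
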